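\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Differences avoiding squares]{Differences avoiding squares modulo an arbitrary square-free number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every square-free $m$, a subset of $\Z_m$ in which no two distinct elements differ by a square has $O_\e(m^{3/4+\e})$ elements. The same bound holds for $k$-th powers.
\end{abstract}

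\maketitle

\section{Introduction}

Write $R_{m,k}=\{a^k: a\in\Z_m\}$. We study the size of sets $A\subset\Z_m$ such that
\begin{equation}\label{avoid}
(A-A)\cap R_{m,k}=\{0\},
\end{equation}
the main case being $k=2$. Ruzsa \cite{R} used such sets to build large sets of integers with no square differences. He conjectured that $|A|\le m^{1/2}$ when $k=2$ and $m$ is square-free.

The conjecture is known when all prime factors of $m$ are $1\pmod 4$ (Ruzsa, and Matolcsi and Ruzsa; see \cite{G,N}). In that case the set of squares is symmetric and one can argue with eigenvalues. For prime $m$, Cochrane \cite{C} has recently obtained $|A|\ll m^{2/5}$. For general square-free $m$ with $n$ odd prime factors, Gabdullin \cite{G} proved that $|A|\le m^{1/2}(3n)^{3n/2}$. Refining his method, Ford and Gabdullin \cite{FG} reached $|A|\le m^{1/2-\e(m)}$ for almost all $m$, for any $\e(m)\to0$.

The difficult moduli are those composed of many small primes $3\pmod4$, for which Gabdullin's inequality is trivial. The bound of \cite{G} valid for all square-free $m$ is $m\exp(-c\log m/\log\log m)$. A bound $O(m^{1-c})$ follows from the recent power saving in the Furstenberg--S\'ark\"ozy theorem due to OpenAI \cite{O}, but there $c$ is extremely small: the proof loses a factor $(24!)^{161}$ in the exponent. We prove the following.

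\begin{theorem}\label{th1}
Let $\e>0$, let $m$ be square-free, and let $A\subset\Z_m$ satisfy \eqref{avoid} with $k=2$. Then
$$|A|\ll_\e m^{3/4+\e}.$$
\end{theorem}

The proof works for all $k$, and it needs less than \eqref{avoid}. A \emph{cycle of length $l\ge2$} in $A$ is a sequence of distinct elements $a_1,\dots,a_l\in A$ for which $a_2-a_1,\dots,a_l-a_{l-1}$ and $a_1-a_l$ all lie in $R_{m,k}$. Sets without cycles include the products of chains of residues with which Krachun \cite{K} improved the lower bound in the integer problem.

\begin{theorem}\label{th2}
Let $k\ge2$, $\e>0$, and let $m$ be square-free. If $A\subset\Z_m$ has no cycle of length at most $6$, then
$$|A|\ll_{k,\e} m^{3/4+\e}.$$
\end{theorem}

Theorem \ref{th1} is a special case. The analogue of Ruzsa's conjecture for $k$-th powers is the bound $m^{1-1/k}$. Naslund \cite{N} proved it under a congruence condition on the prime factors of $m$. For $k\ge5$ and large $m$ we can remove that condition.

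\begin{cor}\label{cor1}
Let $k\ge5$. For all but finitely many square-free $m$, every $A\subset\Z_m$ satisfying \eqref{avoid} has $|A|\le m^{1-1/k}$.
\end{cor}

There is also a consequence for arbitrary moduli.

\begin{cor}\label{cor2}
Let $k\ge2$, $\e>0$ and $m\ge1$. If $A\subset\Z_m$ satisfies \eqref{avoid}, then
$$|A|\ll_{k,\e}m\prod_{p\mid m}p^{-1/4+\e}.$$
\end{cor}

We do not reach the conjectured exponent $1/2$ for squares. The number $3/4$ comes from one character sum estimate, \eqref{weil2} below, and that estimate is sharp in general.

Let us describe the method and its sources. From \cite{O} we take the idea of counting tuples in $A$ with a reflection positive weight which almost always forces a cycle of square differences. We also take from there the indexing of tuples by words in many blocks, a few of which may be exceptional. The chessboard argument is that of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}.

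In \cite{O} positivity modulo $p$ is restored by adding tuples with many equal entries. Each equality then carries a weight close to $p$, and only very dense sets can be handled. Our new ingredient is a weight, reflection positive up to a negligible error, in which an equality carries only about $p^{3/4}$. It is built from character sums indexed by graphs. Cutting such graphs along minimum vertex separators is an idea from the sum-of-squares lower bound for planted cliques \cite{B}; see \cite{KY} for its use in Paley graphs. The weights we give to the graphs make all those that matter bipartite, and then Weil's bound in one variable suffices.

Section \ref{S2} deduces Theorem \ref{th2} from Lemma \ref{local}, which asserts the existence of the weight. Lemma \ref{local} is proved in Section \ref{S3}, and the corollaries in Section \ref{S4}.

\section{Proof of Theorem \ref{th2}}\label{S2}

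Fix $k\ge 2$ and $0<\eta\le1/24$. We shall obtain the exponent $\alpha=3/4+6\eta$. Let $t$ be an integer which is large in terms of $\eta$; it is specified in Section \ref{S3}. Implied constants may depend on $k$ and $\eta$. For a prime $p$ we put
$$r=r_p=p^{3/4+4\eta}.$$

Our tuples are indexed by $V=(\Z_6\times\Z_2)^t$, and we call the $t$ factors \emph{blocks}. A \emph{mirror} is an involution $\theta$ of $V$ together with a partition $V=V_+\sqcup V_-$ with $V_-=\theta V_+$. It acts on the entry $(a,e)$ of a single block, in one of two ways:
\begin{itemize}
\item $(a,e)\mapsto(2i-1-a,e)$, where $i\in\Z_6$ and $V_+$ is given by $a\in\{i,i+1,i+2\}$;
\item $(a,e)\mapsto(a,1-e)$, where $V_+$ is given by $e=0$ or by $e=1$.
\end{itemize}
These involutions generate a group $\Gamma$, which is transitive on $V$ and permutes the mirrors. Two points which differ in a block are separated by some mirror acting in that block.

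The map $s(a,e)=(a+2(-1)^a,1-e)$ commutes with the involutions above, has order $6$, and $s^2$ has no fixed point. Fix $u_0\in V$, and for $i\in\Z_6$ let $u_i$ be obtained from $u_0$ by applying $s^i$ in every block.

Given a mirror, we write a tuple $z\in\Omega^V$ as $(z^+,z^-)$, where $z^+$ and $z^-$ are the restrictions of $z$ and $z\circ\theta$ to $V_+$. A real function $\lambda$ on $\Omega^V$ thus becomes a square matrix. We call $\lambda$ \emph{$\theta$-positive} if this matrix is symmetric and positive semidefinite.

For a partition $\pi$ of $V$, let $|\pi|$ be the number of classes, and let $1_\pi(z)$ indicate that $z$ is constant on each class. Given a mirror, form $\pi_+$ as follows. Keep each class contained in $V_+$ and add its image under $\theta$; replace each class $C$ meeting both sides by $(C\cap V_+)\cup\theta(C\cap V_+)$. Define $\pi_-$ in the same way from $V_-$. Then $|\pi_+|+|\pi_-|=2|\pi|$. We call $\pi$ \emph{regular} if every mirror permutes its classes and fixes each class that meets both sides.

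Put $\ell(u,v)=2$ if $u,v$ differ only in one $\Z_6$-coordinate, by $\pm1$. Put $\ell(u,v)=1$ if they differ only in one $\Z_6$-coordinate, by $3$, or only in one $\Z_2$-coordinate. Otherwise put $\ell(u,v)=0$. For a finite set $\Omega$ and $z\in\Omega^V$ let
$$\cE(z)=\sum_{\{u,v\}:\ z(u)=z(v)}\ell(u,v).$$
This function is $\Gamma$-invariant and is $O(1)$ uniformly in $\Omega$.

\begin{lem}\label{energy}
For every mirror the matrix $\exp\cE(z^+,z^-)$ is positive definite. Moreover $\cE(z^+,z^+)+\cE(z^-,z^-)\ge2\cE(z)+1$ whenever $z^+\ne z^-$.
\end{lem}

\begin{proof}
The matrix $(\ell(u,\theta v))_{u,v\in V_+}$ is either the identity or a direct sum of copies of
$\left(\begin{smallmatrix}2&0&1\\0&1&0\\1&0&2\end{smallmatrix}\right)$,
so it is positive definite. Hence
$$\cE(z)=\cE_0(z^+)+\cE_0(z^-)+\langle\mathbf e(z^+),\mathbf e(z^-)\rangle$$
for some function $\cE_0$ and some injective map $\mathbf e$ into a Euclidean space. The first claim follows because the Gaussian kernel is positive definite on distinct points. For the second, $\cE(z^+,z^+)+\cE(z^-,z^-)-2\cE(z)$ is an integer and equals $\|\mathbf e(z^+)-\mathbf e(z^-)\|^2$.
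\end{proof}

\begin{lem}\label{chess}
Let $C\ge1$, and let $N$ be a non-negative function.

{\rm(a)} If $N$ is defined on $\Omega^V$ and $N(z)^2\le CN(z^+,z^+)N(z^-,z^-)$ for all $z$ and all mirrors, then $\max N\ll_C\max\{N(z): z\text{ constant}\}$.

{\rm(b)} If $N$ is defined on partitions of $V$ and $N(\pi)^2\le CN(\pi_+)N(\pi_-)$ for all $\pi$ and all mirrors, then $\max N\ll_C\max\{N(\pi): \pi\text{ regular}\}$.
\end{lem}

\begin{proof}
We may assume that $N$ is not identically zero.

(a) Let $z$ maximize $N(z)(2C)^{\cE(z)}$. If $z^+\ne z^-$ for some mirror, then by Lemma \ref{energy} one of $(z^+,z^+)$, $(z^-,z^-)$ gives a larger value. So $z$ is $\Gamma$-invariant, hence constant.

(b) Take $|\Omega|=|V|$ and let $\Psi_0(\pi)=\sum_{z\in\Omega^V}1_\pi(z)\exp\cE(z)$. Let $\beta$ run over the assignments of values to the classes meeting both sides of a mirror. Then
\begin{equation}\label{split}
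1_\pi(z)=\sum_\beta F_\beta(z^+)F'_\beta(z^-),
\end{equation}
where $F_\beta$ and $F'_\beta$ are the indicators of the conditions imposed on the two sides. Using $F_\beta$ twice gives $1_{\pi_+}$, and using $F'_\beta$ twice gives $1_{\pi_-}$. By Lemma \ref{energy}, $\Psi_0(\pi_+)+\Psi_0(\pi_-)>2\Psi_0(\pi)$ unless $F_\beta=F'_\beta$ for all $\beta$. The latter holds for all mirrors only if $\pi$ is regular. Now maximize $N(\pi)\Lambda^{\Psi_0(\pi)}$, with $\Lambda$ large in terms of $C$ and $V$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}\label{local}
Let $\pi_0$ be a regular partition with $|\pi_0|\ge\eta|V|/2$, and let the prime $p$ be large in terms of $k$ and $\eta$. Put
$$U=\sum_{\pi}r^{|V|-|\pi|}1_\pi,$$
where $\pi$ runs over $\pi_0$ and all coarser partitions. There is a function $\lambda$ on $\F_p^V$ with the following properties.
\begin{itemize}
\item[(i)] $0\le\lambda\ll U$, and $\lambda$ is unchanged when a constant is added to all entries of $z$.
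\item[(ii)] The mean of $\lambda$ over $\{z:1_{\pi_0}(z)=1\}$ is $\gg r^{|V|-|\pi_0|}$.
\item[(iii)] $\lambda(z)\ll p^{-2}U(z)$ if $z(u_{i+1})-z(u_i)\notin R_{p,k}$ for some $i\in\Z_6$.
\item[(iv)] For every mirror there is a $\theta$-positive $\lambda^\theta$ with $|\lambda^\theta-\lambda|\le p^{-2}\lambda$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $p_1$ be a large constant. If $q\mid m$, the part of $A$ lying in one class modulo $q$ is, as a subset of $\Z_{m/q}$, again free of cycles of length at most $6$. At the cost of a constant factor we may therefore assume that all prime factors of $m$ exceed $p_1$. We claim that then $|A|\le m^\alpha$.

Suppose not. Choose $q\mid m$ and a class modulo $q$ so that $q^\alpha$ times the number of elements of $A$ in the class is maximal. Passing to this class and to the modulus $m/q$, we still have $|A|>m^\alpha$, so $m>1$. In addition
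\begin{equation}\label{spread}
|\{a\in A: a\equiv a_0 \ (\mathrm{mod}\ q)\}|\le q^{-\alpha}|A|\qquad(q\mid m,\ a_0\in\Z).
\end{equation}

For $p\mid m$, the \emph{admissible} functions on $\F_p^V$ are those supplied by Lemma \ref{local}, one for each eligible $\pi_0$, and
$$\lambda_*=(p^\eta r)^{|V|-1}1_{\{V\}}.$$
Note that $\lambda_*$ is translation invariant and $\theta$-positive, and vanishes on the tuples in (iii). Choose admissible functions $\lambda_p$ to maximize
$$Z=\E_{x\in A^V}\prod_{p\mid m}\lambda_p(x\bmod p).$$
Let $Z_p(f)$ denote this average with $\lambda_p$ replaced by $f$.

Let $\Lambda(x)$ be any product of admissible functions at distinct primes dividing $m$. By (iv) and the convergence of $\sum p^{-2}$, it lies within an absolute constant factor of a $\theta$-positive function on $\Z_m^V$. Write $\Lambda[F,F']=\sum_x\Lambda(x)F(x^+)F'(x^-)$. Then for non-negative $F_\beta,F'_\beta$ the Cauchy--Schwarz inequality gives
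\begin{equation}\label{CS}
\Big(\sum_\beta\Lambda[F_\beta,F'_\beta]\Big)^2\ll\sum_\beta\Lambda[F_\beta,F_\beta]\sum_\beta\Lambda[F'_\beta,F'_\beta].
\end{equation}
In particular Lemma \ref{chess}(a) applies to $N(y)=\E_{x\in A^V}\Lambda(x+y)$. By translation invariance,
\begin{equation}\label{shift}
\E_{x\in A^V}\Lambda(x+y)\ll\E_{x\in A^V}\Lambda(x)\qquad(y\in\Z_m^V).
\end{equation}
Take at every prime the function attached to the partition into singletons, and average \eqref{shift} over $y$. By (ii) there is a constant $c>0$ such that
\begin{equation}\label{Zlow}
Z\gg\prod_{p\mid m}c.
\end{equation}

We next show that for every $p\mid m$ and every partition $\pi$,
\begin{equation}\label{Zp}
r^{|V|-|\pi|}Z_p(1_\pi)\ll Z.
\end{equation}
By \eqref{split}, \eqref{CS} and Lemma \ref{chess}(b), it is enough to treat regular $\pi$.

If $|\pi|\ge\eta|V|/2$, let $\lambda$ be the admissible function attached to $\pi$. Use \eqref{shift} with $\lambda$ in place of $\lambda_p$, and average over those $y\equiv0\pmod{m/p}$ which are constant on the classes of $\pi$. Since $\lambda$ vanishes where $1_\pi$ does, (ii) shows that the left side of \eqref{Zp} is $\ll Z_p(\lambda)\le Z$.

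If $|\pi|<\eta|V|/2$, apply Lemma \ref{chess}(a) to $N(z)=Z_p(\delta_z)$, where $\delta_z$ is the indicator of $z\in\F_p^V$. This gives $Z_p(1_\pi)\ll p^{|\pi|}Z_p(1_{\{V\}})$. So the left side of \eqref{Zp} is $\ll Z_p(\lambda_*)\le Z$, and \eqref{Zp} is proved.

By (iii) and \eqref{Zp}, the tuples with $x(u_{i+1})-x(u_i)\notin R_{m,k}$ for some $i$ contribute $O(Z\sum_{p>p_1}p^{-2})$ to $Z$. This is at most $Z/3$ if $p_1$ is large.

Since $A$ has no cycle of length at most $6$, every other tuple has $x(u_0)=x(u_1)$. On such tuples
$$\lambda_p\ll\sum_{|\pi|<|V|}p^{(\alpha-\eta)(|V|-|\pi|)}1_\pi,$$
because the classes of $u_0$ and $u_1$ may be merged. Given partitions $\pi_p$, choose the entries of $x$ one at a time and use \eqref{spread}. We find that
$$\E_{x\in A^V}\prod_{p\mid m}1_{\pi_p}(x\bmod p)\le\prod_{p\mid m}p^{-\alpha(|V|-|\pi_p|)}.$$
Hence these tuples contribute at most $\prod_{p\mid m}O(p^{-\eta})$. By \eqref{Zlow} this too is at most $Z/3$ if $p_1$ is large. Thus $0<Z\le2Z/3$, a contradiction.
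\end{proof}

\section{Proof of Lemma \ref{local}}\label{S3}

Let $Q=R_{p,k}\setminus\{0\}$, let $g\le k$ be its index in $\F_p^*$, and let $\psi=g1_Q-1$ on $\F_p^*$. Thus $\psi$ is a sum of non-principal characters, and
\begin{equation}\label{expand}
1_Q=(1+\psi)/g\quad\text{on }\F_p^*.
\end{equation}

The classes of $\pi_0$ are permuted transitively by $\Gamma$, so they all vary in the same set $J$ of blocks. For each $j\in J$, a given class is fixed by a mirror acting in block $j$. Its size is therefore at least $2^{|J|}$, whence $|J|\le\log_2(2/\eta)$. Set
$$d=\lceil\log_2(2/\eta)+2/\eta\rceil,\quad h_0=\lceil5/\eta\rceil,\quad B=h_0+5,\quad\kappa=\eta/(6B).$$

We need a random colouring of $V$. Let $\zeta_0,\dots,\zeta_t$ be independent standard Gaussians, let $e_j(v)$ be the $\Z_2$-coordinate of $v$ in block $j$, and put
$$\zeta(v)=\sum_{1\le j\le t,\ j\notin J}(-1)^{e_j(v)}\zeta_j,\qquad\xi(v)=\operatorname{sign}(\zeta_0+\zeta(v)).$$
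The law of $\xi$ is $\theta$-positive for every mirror. Indeed, $\xi^+=\xi^-$ unless $\theta$ changes $e_j$ for some $j\notin J$. In that case $\xi^+$ and $\xi^-$ are independent and identically distributed given the $\zeta_i$ with $i\ne0,j$, because the same is true of $\zeta_0+\zeta_j$ and $\zeta_0-\zeta_j$.

Let $\cA_v$ be the event $|\zeta(v)|>(2d+1)\max_{0\le j\le t}|\zeta_j|$. On this event $\xi(\theta v)=\xi(v)$ for every mirror, and $\xi(u)=-\xi(v)$ whenever $e_j(u)=e_j(v)$ for at most $d$ blocks. Since $\zeta(v)$ has variance $t-|J|$, while the maximum is typically $O(\sqrt{\log t})$, we may fix $t>2d$, depending only on $\eta$, so that $\cA_v$ fails with probability at most $\kappa$.

\medskip

We now define the pieces from which $\lambda$ is made. A \emph{diagram} $T$ consists of the following data.
\begin{itemize}
\item A finite set $X$ of vertices and a map $\iota\colon V\to X$, constant on the classes of $\pi_0$. Vertices in $\iota(V)$ are \emph{visible}, and the others are \emph{hidden}.
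\item For each visible $x$, a set of blocks $D(x)\supset J$ such that, for each $j\notin D(x)$, all points of the fibre $\iota^{-1}(x)$ have the same entry $x_j$ in block $j$. A pair $(x,x')$ of visible vertices is a \emph{forced arc} if $x'_j=s(x_j)$ for at least $t-d$ blocks $j\notin D(x)\cup D(x')$.
\item A set $E$ of arcs on $X$, without loops, such that every hidden vertex lies on an arc of $E$. Each pair of vertices carries at most one arc of $E$, and carries none if it carries a forced arc.
\end{itemize}
As $t>2d$, the forced arcs include no loops and no opposite pairs. Paths, neighbours and colourings refer to $E$, with directions ignored. Diagrams are taken up to isomorphism. Let $\cD$ be the finite set of diagrams with at most $h_0$ hidden vertices.

For $z\in\F_p^V$ put
$$[T](z)=\sum_{\substack{y\colon X\to\F_p\text{ injective}\\ y\circ\iota=z}}\ \prod_{(x,x')\in E}\psi(y_{x'}-y_x)\prod_{(x,x')\text{ forced}}1_Q(y_{x'}-y_x).$$
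Given a mirror, a forced arc is \emph{transversal} if one end has its fibre inside $V_+$ and the other has its fibre inside $V_-$. For a set $H$ of transversal arcs, define $[T;H]$ like $[T]$, but with the factor $1_Q$ replaced by $\psi$ on $H$ and by $1$ on the other transversal arcs. If there are $\tau(T)$ transversal arcs, then
\begin{equation}\label{trans}
g^{\tau(T)}[T]=\sum_H[T;H].
\end{equation}

Let $n(T)$ and $h(T)$ be the numbers of visible and hidden vertices, and let $\Delta(T)=\sum_x|D(x)\setminus J|$. Let $W(T)$ be the probability that $(X,E)$ has a proper colouring $\sigma\colon X\to\{\pm1\}$ with $\sigma\circ\iota=\xi$. For $0\le W\le1$ put $\varphi(W)=B\min(1,-\log_2W)$, with $\varphi(0)=B$. This function is non-increasing and $3B$-Lipschitz, and
\begin{equation}\label{phi}
W^2\le W_1W_2\quad\Longrightarrow\quad\varphi(W_1)+\varphi(W_2)\le2\varphi(W).
\end{equation}
The basic weight of a diagram is
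$$w_0(T)=r^{|V|-n(T)}\,p^{-(3/4+\eta)h(T)-\eta\Delta(T)-\varphi(W(T))}.$$
Let $T^0$ be $T$ with all hidden vertices and all arcs of $E$ removed. Note that $[T^0]\ge0$ and $W(T^0)\ge W(T)$.

\begin{lem}\label{weil}
Let $T$ have $O(1)$ vertices, and suppose that all but at most $2h_0$ of its $h$ hidden vertices are pairwise non-adjacent. Then
\begin{align}
|[T]|&\ll p^{3h/4}[T^0]&&\text{if }W(T)>0,\label{weil2}\\
w_0(T)|[T]|&\ll p^{-5}U&&\text{if }W(T)=0,\label{weil3}\\
w_0(T)|[T]|&\ll p^{-\eta(h+\Delta(T))}U&&\text{in both cases.}\label{weil4}
\end{align}
The bound \eqref{weil4} also holds for $[T;\varnothing]$.
\end{lem}

\begin{proof}
Let $I$ be a set of pairwise non-adjacent hidden vertices, and fix the values of $y$ outside $I$. What remains is a sum of $\prod_{x\in I}f_x(y_x)$ over distinct unused values $y_x$. Each $f_x(y)$ is a non-empty product of factors $\psi(\pm(y-a))$ with distinct $a$. By Weil's bound \cite[Theorem 5.41]{LN},
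$$\Big|\sum_{y\in\F_p}\chi_1(y-a_1)\cdots\chi_l(y-a_l)\Big|\le(l-1)p^{1/2}$$
for $l\ge1$, non-principal $\chi_i$ and distinct $a_i$. So each $f_x$ has sum $O(p^{1/2})$. Remove the distinctness condition by M\"obius inversion over the partitions of $I$. A part of size one contributes $O(p^{1/2})$ and a larger part contributes $O(p)$, so the sum is $O(p^{|I|/2})$.

The sum over all hidden values is therefore $O(p^{h-|I|/2})$. If $W(T)>0$, the graph is bipartite and we can take $|I|\ge h/2$. If $W(T)=0$, we take $|I|\ge h-2h_0$ and get $O(p^{h/2+h_0})$, while $\varphi(W(T))=h_0+5$. The factors from forced arcs depend only on $z$, and $r^{|V|-n(T)}\le U(z)$ whenever the sum is non-empty. All the claims follow.
\end{proof}

For $k=2$, a component consisting of a hidden $4$-cycle contributes $(-1+o(1))p^3$. So the exponent in \eqref{weil2} cannot be lowered.

\medskip

Fix a mirror, acting in block $b$. A \emph{half} $L$ consists of data $(X,\iota,D,E)$ as above, but with $\iota$ defined on $V_+$ only, and a set $S\subset X$. Its \emph{double} $T_L$ is obtained by gluing two copies of $L$ along $S$, sending $v\in V_+$ to $\iota(v)$ in the first copy and $\theta v$ to $\iota(v)$ in the second. We require that $T_L$ be a diagram, and that
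\begin{itemize}
\item[(H1)] no arc of $E$ lies inside $S$, and at most $h_0$ hidden vertices lie outside $S$;
\item[(H2)] every vertex of $S$ is joined to a visible vertex by a path, possibly of length zero;
\item[(H3)] every set $S'$ of hidden vertices in $S$ has at least $|S'|$ neighbours.
\end{itemize}
There are $O(1)$ halves, each with $O(1)$ vertices.

Let $\rho_L(y)$ be the product of the factors $1_Q$ over the forced arcs of $T_L$ within the first copy. For $P\subset X\setminus S$, let $\psi_{L,P}(y)$ be the product of the factors $\psi$ over those arcs of $E$ which do not lie inside $S\cup P$. Put
$$G_{L,P}(z)=\sum_{y,y'}\rho_L(y)\psi_{L,P}(y)\,\rho_L(y')\psi_{L,P}(y').$$
Here $y,y'\colon X\to\F_p$ are injective, $y\circ\iota=z^+$, $y'\circ\iota=z^-$, and $y,y'$ agree on $S\cup P$ and have no other common value.

For a real function $F$ on $\F_p^{V_+}$ write $f[F]=\sum_zf(z)F(z^+)F(z^-)$, and
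$$\|F\|_{L,P}^2=\sum_{\beta\in\F_p^{S\cup P}}\Big(\sum_{\substack{y\text{ injective}\\ y|_{S\cup P}=\beta}}\rho_L(y)\psi_{L,P}(y)F(y\circ\iota)\Big)^2.$$
The coincidences between the values of two injective maps form a matching. Remove the condition ``no other common value'' by inclusion--exclusion over such matchings. In each term, the arcs inside the enlarged common set give a bounded function of the common values, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{gram}
G_{L,P}[F]=\|F\|_{L,P}^2+O\Big(\sum_{P'\supsetneq P}\|F\|_{L,P'}^2\Big).
\end{equation}

\begin{lem}\label{glue}
We have $G_{L,\varnothing}=[T_L;\varnothing]$. In general $G_{L,P}=\sum_Tc_T[T;\varnothing]$, a sum of $O(1)$ terms in which each $T$ satisfies the hypothesis of Lemma \ref{weil}, and
$$h(T_L)-3|P|\le h(T)\le h(T_L),\qquad0\le c_Tw_0(T_L)\le p^{-|P|/8}w_0(T).$$
\end{lem}

\begin{proof}
The first claim holds because $1_Q^2=1_Q$. For the second, start from $T_L$ and identify the two copies of each vertex of $P$. Delete the arcs of $E$ inside $S\cup P$, and add $b$ to $D(x)$ for each visible $x\in P$. Some arcs occurring in $\rho_L(y)\rho_L(y')$ may cease to be forced. Each has an end in $P$. We expand their factors by \eqref{expand}, which amounts to adding a subset of them to $E$.

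Finally delete the hidden vertices which have become isolated, say $i$ in number. Summing over their values gives a constant factor between $0$ and $p^i$. Such a vertex either lies in $P$, or lies in $S$ and has all its neighbours in $P$. So $i\le2|P|$ by (H3). We obtain the stated expansion with $0\le c_T\le p^i$, and with the stated bounds for $h(T)$. The hypothesis of Lemma \ref{weil} holds by (H1).

We claim that $W(T)\ge W(T_L)-2\kappa|P|$. For each $x\in P$ choose, if possible, $v\in V_+$ with $\iota(v)$ in the component of $x$ in $L$, taking $\iota(v)=x$ if $x$ is visible. Suppose that $\xi$ extends to a proper colouring of $T_L$, and that $\cA_v$ and $\cA_{\theta v}$ hold for all chosen $v$. Then $\xi(v)=\xi(\theta v)$, so the two copies of $x$ have the same colour. A component with no visible vertex avoids $S$ by (H2), so its two copies may be coloured alike. The added arcs were forced in $T_L$, so the events $\cA_v,\cA_{\theta v}$ ensure that their ends have different colours. This proves the claim.

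Hence $\varphi(W(T))\le\varphi(W(T_L))+\eta|P|$. Also $\Delta(T)\le\Delta(T_L)+|P|$, and the loss of each of $|P|+i$ vertices multiplies the weight by at least $p^{3/4}$. Therefore
$$\frac{w_0(T)}{p^iw_0(T_L)}\ge p^{3|P|/4-i/4-2\eta|P|}\ge p^{|P|/8}.\qedhere$$
\end{proof}

To break ties between diagrams we use homomorphism counts with generic weights, in the manner of Lov\'asz \cite{L}. Let $\Omega$ be a set of size $O(1)$, larger than the vertex set of any member of $\cD$ and of any double. For $a,a'\in\Omega$ and each set $D$ of blocks, choose numbers $\mathsf a_D(a),\mathsf b(a),\mathsf c(a,a')\in(0,1)$, all algebraically independent. Put
$$\Psi(T)=\sum_{f\colon X\to\Omega}e^{\cE(f\circ\iota)}\prod_{v\in V}\mathsf a_{D(\iota v)}(f(\iota v))\prod_{x\in X}\mathsf b(f(x))\prod_{(x,x')\in E}\mathsf c(f(x),f(x')).$$

\begin{lem}\label{tie}
Suppose that $T\in\cD$ is obtained by gluing halves $L$ and $L'$ along a common set $S$, placing $L$ over $V_+$ and $L'$ over $V_-$, and adding some arcs inside $S$. Suppose that $S$ has the same visible vertices, with the same sets $D(x)$, in both halves. Then
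$$\Psi(T_L)+\Psi(T_{L'})>2\Psi(T),$$
unless no arcs are added and $L$, $L'$ are isomorphic by a map fixing $S$ pointwise.
\end{lem}

\begin{proof}
Adding arcs strictly decreases $\Psi$, so suppose that none are added. For $z\in\Omega^{V_+}$ and $\beta\in\Omega^S$, consider the maps $f$ on the vertices of $L$ with $f\circ\iota=z$ and $f|_S=\beta$. Let $\mathbf h_L(z,\beta)$ be the sum, over these maps, of the product of the factors $\mathsf a$ over $V_+$, the factors $\mathsf b$ outside $S$, and the factors $\mathsf c$. By Lemma \ref{energy} there is an inner product for which
$$\Psi(T)=\langle\mathbf h_L,\mathbf h_{L'}\rangle,\qquad\Psi(T_L)=\|\mathbf h_L\|^2,\qquad\Psi(T_{L'})=\|\mathbf h_{L'}\|^2.$$
So the inequality holds unless $\mathbf h_L=\mathbf h_{L'}$.

In that case take an injective $f$ on $L$. By algebraic independence its monomial also arises from a map $f'$ on $L'$ with the same $z$ and $\beta$. The factors $\mathsf b$ show that $f'$ is injective and has the same image as $f$. The factors $\mathsf a$ and $\mathsf c$ then show that $f'^{-1}\circ f$ is the required isomorphism.
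\end{proof}

Only finitely many diagrams are involved, so there is a constant $\gamma\in(0,1]$ with two properties. The gap in Lemma \ref{tie} is at least $2\gamma$ when it is positive. Also $\Psi(T)\le\Psi(T^0)-\gamma$ when $T\ne T^0$ has no hidden vertices.

Let $K$ be a large constant, and let $p$ be large in terms of $K$. From now on any dependence of an implied constant on $K$ is shown. Define
$$w(T)=w_0(T)K^{\Psi(T)},\qquad\cN(F)=\sum_Lw(T_L)\sum_PK^{|P|}\|F\|_{L,P}^2,$$
where $L$ runs over the halves for the given mirror. The next lemma shows that the negative part of every diagram is small compared with $\cN$.

\begin{lem}\label{cut}
For every mirror, every $T\in\cD$, every set $H$ of transversal arcs and every real $F$,
$$w(T)\,[T;H][F]\ge-O(K^{-\gamma})\,\cN(F).$$
\end{lem}

\begin{proof}
In the graph $(X,E\cup H)$, let $S$ be a smallest set of vertices meeting every path from $\iota(V_+)$ to $\iota(V_-)$, paths of length zero included. Let $X_+$ be the set of vertices which can be reached from $\iota(V_+)$ without meeting $S$, and let $X_-=X\setminus(S\cup X_+)$. Every visible vertex whose fibre meets both sides lies in $S$, and has $b\in D(x)$. Let $Y$ be the set of the remaining visible vertices in $S$. Each arc of $H$ has an end in $Y$.

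Add $b$ to $D(x)$ for all $x\in Y$. The non-transversal arcs which cease to be forced have an end in $Y$, and we expand their factors by \eqref{expand}. This writes $[T;H]$ as an average of terms in which the factors $\psi$ lie on a set $E'\supset E\cup H$. Fix one such term. No arc of $E'$ joins $X_+$ to $X_-$.

Let $L$ and $L'$ be formed from $X_+\cup S$ and $X_-\cup S$, with the restrictions of $\iota$ and $\iota\circ\theta$ to $V_+$ respectively, and with the arcs of $E'$ which do not lie inside $S$. A vertex of $Y$ is thus visible in one of $L,L'$ and hidden in the other. By Menger's theorem there are $|S|$ disjoint paths from $\iota(V_+)$ to $\iota(V_-)$, each meeting $S$ once. These paths give (H2) and (H3), so $L$ and $L'$ are halves. Arguing as for \eqref{gram}, we see that the value of our term at $F$ is
\begin{equation}\label{cross}
\ll\sum_{P,P'}\|F\|_{L,P}\|F\|_{L',P'}\ll\frac{\cN(F)}{\sqrt{w(T_L)w(T_{L'})}}.
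\end{equation}

It remains to compare weights. Counting vertex by vertex, we find
\begin{gather*}
n(T_L)+n(T_{L'})=2n(T)-|Y|,\qquad h(T_L)+h(T_{L'})=2h(T)+|Y|,\\
\Delta(T_L)+\Delta(T_{L'})\le2\Delta(T)+|Y|.
\end{gather*}
Let $W'$ be defined like $W(T)$, with $E'$ in place of $E$. The arcs of $E'\setminus E$ were forced in $T$ and have an end in $Y$. Using one event $\cA_v$ for each vertex of $Y$, we get $W'\ge W(T)-\kappa|Y|$.

For $\beta\in\{\pm1\}^S$, let $f_\beta(\xi^+)$ indicate that $L$ has a proper colouring which induces $\xi^+$ on $V_+$ and $\beta$ on $S$. Define $f'_\beta$ from $L'$ in the same way. By (H2), at most one $\beta$ has $f_\beta(\xi^+)=1$, so
$$W(T_L)=\sum_\beta\E f_\beta(\xi^+)f_\beta(\xi^-),$$
and likewise for $L'$. Also $W'\le\sum_\beta\E f_\beta(\xi^+)f'_\beta(\xi^-)$. As the law of $\xi$ is $\theta$-positive, it follows that $W'^2\le W(T_L)W(T_{L'})$. By \eqref{phi},
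$$\varphi(W(T_L))+\varphi(W(T_{L'}))\le2\varphi(W')\le2\varphi(W(T))+\eta|Y|.$$
Since $rp^{-3/4-\eta}=p^{3\eta}$, we conclude that
\begin{equation}\label{gain}
w_0(T_L)w_0(T_{L'})\ge p^{\eta|Y|}w_0(T)^2.
\end{equation}

If $Y\ne\varnothing$, the lemma follows from \eqref{cross} and \eqref{gain}, as $p$ is large. If $Y=\varnothing$, then $H=\varnothing$, there is only one term, and Lemma \ref{tie} applies. When its inequality holds we have $w(T_L)w(T_{L'})\ge K^{2\gamma}w(T)^2$, and \eqref{cross} again suffices. Otherwise $T=T_L$ and $[T;H]=G_{L,\varnothing}$. Then \eqref{gram} gives
$$w(T)\,[T;H][F]\ge-O\Big(w(T_L)\sum_{P\ne\varnothing}\|F\|_{L,P}^2\Big)\ge-O(K^{-1})\cN(F).\qedhere$$
\end{proof}

We can now define
\begin{equation}\label{law}
\lambda=p^{-2}U+\sum_{T\in\cD}w(T)[T]+\sum_{\text{mirrors}}\ \sum_{L:\ h(T_L)\le h_0}w(T_L)\sum_PK^{|P|}G^*_{L,P},
\end{equation}
where, in the notation of Lemma \ref{glue} and by \eqref{trans},
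$$G^*_{L,P}:=\sum_Tc_Tg^{\tau(T)}[T]=G_{L,P}+\sum_Tc_T\sum_{H\ne\varnothing}[T;H].$$
The function $\lambda$ is invariant under translations. It is also $\Gamma$-invariant, because $\cE$ and the law of $\xi$ are. For $P\ne\varnothing$, the factor $p^{-|P|/8}$ in Lemma \ref{glue} absorbs all powers of $K$. Hence
\begin{equation}\label{law2}
\lambda=p^{-2}U+\sum_{T\in\cD}a_Tw(T)[T],\qquad1\le a_T\ll1.
\end{equation}

\emph{Properties} (i) \emph{and} (ii). The bound $\lambda\ll_KU$ follows from \eqref{weil4}. For the lower bound, group the terms of \eqref{law2} according to $T^0$, and let $T\ne T^0$. There are three cases.
\begin{itemize}
\item If $h(T)=0$, then $w(T)|[T]|\ll K^{-\gamma}w(T^0)[T^0]$.
\item If $h(T)>0$ and $W(T)>0$, then $w(T)|[T]|\ll_Kp^{-\eta}w(T^0)[T^0]$ by \eqref{weil2}.
\item If $h(T)>0$ and $W(T)=0$, then $w(T)|[T]|\ll_Kp^{-5}U$ by \eqref{weil3}.
\end{itemize}
So for large $K$ and $p$,
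\begin{equation}\label{lower}
\lambda\ge\tfrac12p^{-2}U+\tfrac12w(T_*)[T_*]\ge0.
\end{equation}
Here $T_*$ is the diagram whose vertices are the classes of $\pi_0$, with $E=\varnothing$ and $D(x)=J$ throughout. Since $\xi$ does not depend on the blocks in $J$, we have $W(T_*)=1$ and $w(T_*)\ge r^{|V|-|\pi_0|}$. By \eqref{expand} and Weil's bound, the mean of $[T_*]$ over $\{z:1_{\pi_0}(z)=1\}$ is $g^{-l}+O(p^{-1/2})$, where $l$ is the number of forced arcs. This proves (i) and (ii).

\emph{Property} (iii). Suppose that $z(u_{i+1})-z(u_i)\notin R_{p,k}$ and $[T](z)\ne0$. Then $\iota(u_i)$ and $\iota(u_{i+1})$ are distinct and do not form a forced arc. Their sets $D$ must therefore cover more than $d$ blocks, so $\Delta(T)>d-|J|\ge2/\eta$. Now (iii) follows from \eqref{weil4} and \eqref{law2}.

\emph{Property} (iv). Given a mirror, put
$$\lambda^\theta=\lambda+\sum_{L:\ h(T_L)>h_0}w(T_L)\sum_PK^{|P|}G_{L,P}.$$
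By Lemma \ref{glue}, \eqref{weil4} and $3\eta\le1/8$, each added term is $\ll_Kp^{-\eta h(T_L)}U\le p^{-5}U$. So \eqref{lower} gives $|\lambda^\theta-\lambda|\le p^{-2}\lambda$.

The matrix of $\lambda^\theta$ is symmetric. To see that it is positive semidefinite, use \eqref{law}, \eqref{trans} and Lemma \ref{glue} to write
$$\lambda^\theta=p^{-2}U+\sum_Lw(T_L)\sum_PK^{|P|}G_{L,P}+\sum_{T\in\cD}\sum_Ha_{T,H}\,w(T)[T;H].$$
Here $L$ runs over all halves for this mirror, and $0\le a_{T,H}\ll1$.

Let $N_a$ ($a\in\F_p$) be independent Poisson variables of mean $1/r$. By the formula for Poisson moments,
$$U(z)=r^{|V|}1_{\pi_0}(z)\,\E\prod_{C\in\pi_0}N_{z(C)}.$$
Since $\pi_0$ is regular, this is an average of $\theta$-positive functions, and $U[F]\ge0$. By \eqref{gram}, the sum over $L$ contributes at least $(1-O(K^{-1}))\cN(F)$ to $\lambda^\theta[F]$. By Lemma \ref{cut}, the last sum contributes at least $-O(K^{-\gamma})\cN(F)$. Thus $\lambda^\theta[F]\ge0$ once $K$ is large in terms of $k$ and $\eta$. Fixing such a $K$ completes the proof of Lemma \ref{local}. \qed

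\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{S4}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{th2} with $\e=1/40$, and note that $3/4+1/40<4/5\le1-1/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $m_0$ be the product of the primes dividing $m$ but not $k$. Let $\Sigma\subset\Z_m$ consist of those $x$ whose residue modulo each $p^a\,\|\,m$ lies in $\{0,1,\dots,p-1\}$ if $p\nmid k$, and is $0$ if $p\mid k$. Reduction modulo $m_0$ maps $\Sigma$ bijectively onto $\Z_{m_0}$. If two elements of $\Sigma$ differ by a $k$-th power modulo $m_0$, then by Hensel's lemma they differ by a $k$-th power modulo $m$. Theorem \ref{th2} therefore gives $|(A-y)\cap\Sigma|\ll_{k,\e}m_0^{3/4+\e}$ for every $y\in\Z_m$. Averaging over $y$, we obtain $|A|\ll_{k,\e}m\,m_0^{-1/4+\e}$, and the primes dividing $k$ affect only the constant.
\end{proof}

\end{document}
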